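# A short proof of the positive-temperature condensation transition in random hypergraph 2-coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bapst, Coja-Oghlan and Raßmann located the condensation transition of random $k$-uniform hypergraph 2-coloring at positive temperature, up to an error that vanishes as $k\to\infty$. We give a short, self-contained proof of their theorem. The main step of the original proof is a structural analysis of the cluster around a planted coloring. We replace it by one conditional expectation, which factorizes over the vertices.

## 1. Introduction

Let $H_k(n,p)$ be the random $k$-uniform hypergraph on $[n]$ with edge probability $p=d/\binom{n-1}{k-1}$. For a coloring $\sigma\in\{\pm1\}^n$, let $U(\sigma)$ be the number of monochromatic edges. Put
$$
Z=\sum_\sigma e^{-\beta U(\sigma)},\qquad \Phi(\beta)=\lim_{n\to\infty}\frac1n\,\mathbb E\ln Z .
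$$
As noted in [4], the limit exists by the interpolation method of [5]. We do not need this fact: our proof works with $\Phi$ defined as the upper limit. A point $\beta>0$ is *smooth* if $\Phi$ is real analytic near it. Otherwise a *phase transition* occurs at $\beta$.

Write
$$
r=d/k,\qquad c=r-2^{k-1}\ln2+\ln 2,
$$
$$
\phi(\beta)=\ln2+r\ln\bigl(1-2^{1-k}(1-e^{-\beta})\bigr),\qquad
\Sigma(\beta)=2^k(\beta+1)e^{-\beta}\ln2-2c .
$$

**Theorem 1.** *Fix $C>0$. There is a constant $K$ such that the following holds, with $\delta=k^K2^{-k}$, for all large $k$ and all $0<r\le 2^{k-1}\ln2+C$.*

*(i) If $c\le-\delta$, then every $\beta>0$ is smooth and $\Phi(\beta)=\phi(\beta)$.*

*(ii) If $c\ge2\delta$, then $\Sigma$ has a unique positive zero $\beta_c$, and $\beta_c>k\ln 2$. There is a number $\beta_*$ with $|\beta_*-\beta_c|\le2\delta/c$ such that*

- *every $\beta\in(0,\beta_*)$ is smooth and satisfies $\Phi(\beta)=\phi(\beta)$;*
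- *a phase transition occurs at $\beta_*$;*
- *$\Phi(\beta)<\phi(\beta)$ for every $\beta>\beta_*$.*

Set $\varepsilon_k=\sqrt{2\delta}$, which tends to $0$. Then (i) applies when $c<-\varepsilon_k$, and (ii) applies when $c>\varepsilon_k$ and gives $|\beta_*-\beta_c|\le\varepsilon_k$. For the finitely many small $k$, choose $\varepsilon_k$ so large that both ranges are empty. This is Theorem 1.1 of Bapst, Coja-Oghlan and Raßmann [4].

In [4] the transition point is written as $\beta_c+\varepsilon_k$. This denotes a two-sided error, as the proof at the end of Section 3 of [4] shows. That proof and ours both determine the condition $\Sigma=0$ to accuracy $k^{O(1)}2^{-k}$. The factor $1/c$ in (ii) appears because $|\Sigma'(\beta_c)|$ is of order $c$.

### Previous work

Achlioptas and Moore [2] applied the second moment method to proper 2-colorings, the case $\beta=\infty$. Coja-Oghlan and Zdeborová [8] located the condensation transition in that case, and [4] treated finite $\beta$.

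Coja-Oghlan, Krzakala, Perkins and Zdeborová [6] later characterized the threshold for a wide class of models, including this one, by an infinite-dimensional variational problem. To obtain Theorem 1 from their result, one would still have to solve that problem for large $k$. Gu [10] recently evaluated the threshold for $k=3,4$, and for $k=5$ at high temperature, by a computer-assisted argument.

The only proof of the explicit large-$k$ theorem that I know is the 45-page original. It constructs a core by a whitening process and proves expansion properties. It then splits the other vertices into a backbone, free vertices and a remainder, and proves rigidity of the core and the backbone. The resulting estimate of the cluster size feeds a truncated second moment argument. Cores are also the main tool in the later work [3] on hypergraph coloring.

### What is new

The contribution of this paper is the proof, which uses none of these constructions. The new step is inequality (7). After conditioning on two degrees $D_v,M_v$ of each vertex, the expected weight of flipping a small set $S$ is at most a product over $v\in S$. Summing over $S$ reduces the cluster size to a calculation with two Poisson variables. The matching lower bound is a deletion argument.

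The surrounding ideas are known, and we prove the versions we need.

- Comparison with a planted model comes from [1, 8, 4].
- The overlap calculation comes from [2].
- The role of vertices that support no edge appears in [8, 7, 4].
- Boosting a small probability by concentration goes back to Frieze [9].
- A monotonicity argument with the same purpose as Lemma 3 is used in [6].

Beyond elementary probability, we use only the bounded differences inequality.

### Notation

Put
$$
q=2^{1-k},\qquad t=e^{-\beta},\qquad b=1-t,\qquad \xi=1-qb .
$$
Then $\phi=\ln2+r\ln\xi$ and
$$
rq=\ln2+(c-\ln 2)q\le\ln2+Cq. \tag{1}
$$
The symbols $O,o,\Omega$ and "w.h.p." refer to $n\to\infty$ with $k,r,\beta$ fixed. The symbols $O_k$ and $\tilde O_k$ refer to $k\to\infty$, and $\tilde O_k$ hides a power of $k$. Their constants depend only on $C$. We assume throughout that $k$ is large.

Most of the paper proves the following statement.

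**Proposition 2.** *For a suitable $K$, all $r$ as in Theorem 1, and all $\beta>0$:*

*(a) if $\Sigma(\beta)\ge\delta$, then $\Phi(\beta)=\phi(\beta)$;*

*(b) if $\Sigma(\beta)\le-\delta$, then $\Phi(\beta)<\phi(\beta)$.*

## 2. Reduction to the planted model

Adding, deleting or replacing one edge changes $\ln Z$ by at most $\beta$. We may therefore work with $m=\lfloor rn\rfloor$ independent uniform edges $e_1,\dots,e_m\in[n]^k$.

To see this, take an infinite sequence of such tuples and an independent $N\sim\mathrm{Bin}(\binom nk,p)$, which has mean $rn$. Skip each tuple that repeats a vertex or has the same vertex set as an earlier tuple. The first $N$ remaining tuples form $H_k(n,p)$. In expectation they differ from $e_1,\dots,e_m$ in $O(\sqrt n)$ edges, so the two models have the same $\Phi$.

We may also take $n$ even. Indeed, deleting a vertex, resampling its edges and dropping $O(1)$ edges changes $\mathbb E\ln Z$ by $O(1)$. From now on $\mathbb P$ and $\mathbb E$ refer to this model.

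Call $\sigma$ *balanced* if both color classes have size $n/2$. If the classes have sizes $yn$ and $(1-y)n$, a uniform edge is monochromatic with probability
$$
y^k+(1-y)^k\ge q, \tag{2}
$$
with equality in the balanced case.

Let $w_\sigma(e)=t$ if $e$ is monochromatic under $\sigma$, and $w_\sigma(e)=1$ otherwise. By (2), $\xi_\sigma:=\mathbb E\,w_\sigma(e_1)\le\xi$, with equality for balanced $\sigma$. Hence
$$
\mathbb E Z\le A:=2^n\xi^m=e^{n\phi+O(1)} .
$$

In the *planted model* $\mathbb P_\sigma$, the $m$ edges are independent, each with density $w_\sigma/\xi_\sigma$ relative to a uniform edge. Thus $d\mathbb P_\sigma/d\mathbb P=e^{-\beta U(\sigma)}/\xi_\sigma^m$. The bounded differences inequality [11] gives
$$
\mathbb P\bigl(|\ln Z-\mathbb E\ln Z|\ge y\bigr)\le2\exp\bigl(-2y^2/(m\beta^2)\bigr), \tag{3}
$$
and the same bound holds with $\mathbb P_\sigma,\mathbb E_\sigma$ in place of $\mathbb P,\mathbb E$.

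**Lemma 3.** *The function $\phi-\Phi$ vanishes at $0$ and is nondecreasing.*

*Proof.* Draw $\sigma$ with probability proportional to $\prod_{i<m}w_\sigma(e_i)$. Let $\mu$ be the probability, given all the edges, that $e_m$ is monochromatic under $\sigma$. Since $e_m$ is independent of $\sigma$, (2) gives $\mathbb E\mu\ge q$. The function $x\mapsto tx/(1-bx)$ is increasing and convex on $[0,1]$. By symmetry of the edges and Jensen's inequality,
$$
-\frac{d}{d\beta}\mathbb E\ln Z=m\,\mathbb E\frac{t\mu}{1-b\mu}\ge m\frac{tq}{\xi}=-\frac d{d\beta}\ln A .
$$
So $\ln A-\mathbb E\ln Z$ is nondecreasing in $\beta$, and it vanishes at $0$. Divide by $n$ and let $n\to\infty$. ∎

Let $Y$ be the part of the sum $Z$ that comes from balanced colorings. From now on, **fix a balanced coloring $\sigma$**. By symmetry, the laws of $Y$ and $Z$ under $\mathbb P_\sigma$ do not depend on which one we fix.

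**Lemma 4.**

*(a) If $\liminf_n\mathbb P_\sigma(Y\le n^3A)>0$, then $\Phi(\beta)=\phi(\beta)$.*

*(b) If $\liminf_n\frac1n\mathbb E_\sigma\ln Z>\phi(\beta)$, then $\Phi(\beta)<\phi(\beta)$.*

*Proof.* (a) We have $\mathbb EY=\binom n{n/2}\xi^m\ge A/n$. The average of the planted laws over all balanced colorings has density $R=Y/\mathbb EY$ relative to $\mathbb P$. Thus $\mathbb P_\sigma(R<1/n)=\mathbb E[R\,\mathbf 1_{R<1/n}]\le1/n$, and the hypothesis gives
$$
\Omega(1)\le\mathbb P_\sigma(1/n\le R\le n^4)\le n^4\,\mathbb P(R\ge1/n).
$$
So $\mathbb P(Z\ge A/n^2)=\Omega(n^{-4})$. By (3), $\mathbb E\ln Z\ge\ln A-o(n)$. The reverse bound is in Lemma 3.

(b) Choose $\varepsilon>0$ such that $\mathbb E_\sigma\ln Z\ge n(\phi+3\varepsilon)$ for large $n$. Let $B$ be the event $\ln Z\le n(\phi+\varepsilon)$.

Suppose $\tau$ is within Hamming distance $\eta n$ of a balanced coloring $\sigma'$. Then $\mathbb E|w_\tau(e_1)-w_{\sigma'}(e_1)|\le k\eta$. So the two planted laws of a single edge are within total variation distance $k\eta/\xi\le2k\eta$. Coupling edge by edge gives
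$$
|\mathbb E_\tau\ln Z-\mathbb E_{\sigma'}\ln Z|\le2k\eta\beta m\le\varepsilon n
$$
for a small fixed $\eta>0$. By (3), $\mathbb P_\tau(B)\le e^{-\Omega(n)}$, uniformly over such $\tau$. There are only $2^ne^{-\Omega(n)}$ other colorings. Therefore
$$
\mathbb E[Z\mathbf 1_B]=\sum_\tau\xi_\tau^m\,\mathbb P_\tau(B)\le Ae^{-\Omega(n)} .
$$
Since $\mathbb EZ\le A$, Markov's inequality gives $\mathbb P(B)\to1$. Applied to $Z\mathbf 1_B$, it then gives $Z\le Ae^{-\Omega(n)}$ w.h.p. By (3), $\Phi(\beta)<\phi(\beta)$. ∎

## 3. Colorings close to the planted one

Say that $(r,\beta)$ lies in the *window* if
$$
rqb\ge\ln2-k^3q .
$$
In this section we assume that it does. Then (1) gives $rq=\ln2+\tilde O_k(q)$ and $t=\tilde O_k(q)$. Since $x\ln(1/x)$ is increasing near $0$, also $\beta t=\tilde O_k(q)$.

Under $\mathbb P_\sigma$, the variable $U(\sigma)$ is binomial with mean $un+O(1)$, where $u=rqt/\xi$. Expanding the logarithm in $\phi$ gives
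$$
\phi=\ln2-rq+t\ln2-\tfrac q2\ln2+\tilde O_k(q^2),\qquad \beta u=\beta t\ln2+\tilde O_k(q^2).
$$
Substituting (1), we obtain
$$
s:=\phi+\beta u=2^{-k}\ln2+2^{-k}\Sigma(\beta)+\tilde O_k(q^2). \tag{4}
$$
The quantity $s$ is the entropy per vertex predicted by the first moment. The next two lemmas show that local changes of $\sigma$ have entropy about $2^{-k}\ln 2$ per vertex. This is why the sign of $\Sigma$ decides the transition.

A vertex $v$ *supports* an edge if $v$ is one of its entries and the other $k-1$ entries all have color $-\sigma(v)$. An edge has at most one supporting vertex. Let $D_v$ be the number of edges supported by $v$. Let $M_v$ be the number of edges that contain $v$ and are monochromatic under $\sigma$.

Under $\mathbb P_\sigma$, each edge is counted by $D_v$ with probability $kq/(\xi n)$. It is counted by $M_v$ with probability $(1+o(1))kqt/(\xi n)$, and never by both. So $(D_v,M_v)$ converges in law to a pair $(D,M)$ of independent Poisson variables with means $\lambda$ and $\lambda t$, where
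$$
\lambda=krq/\xi=k\ln2+\tilde O_k(q),\qquad e^{-\lambda}=2^{-k}+\tilde O_k(q^2). \tag{5}
$$

Let $\sigma^S$ be $\sigma$ with the colors on $S\subseteq[n]$ flipped. Put
$$
\rho=kq,\qquad W=\sum_{|S|\le\rho n}e^{-\beta(U(\sigma^S)-U(\sigma))}. \tag{6}
$$

**Lemma 5.** *In the window, $\ \limsup_n\frac1n\mathbb E_\sigma\ln W\le2^{-k}\ln2+\tilde O_k(q^2)$.*

*Proof.* Reveal the color of every entry of every edge, all entries of the monochromatic edges, and the supporting vertex of every edge that has one. Call this information $\mathcal F$. It determines all $D_v$ and $M_v$. Given $\mathcal F$, the unrevealed entries are independent and uniform in their color classes.

Fix $S$ with $|S|\le\rho n$. Flipping $S$ turns at most $\sum_{v\in S}M_v$ monochromatic edges into bichromatic ones. An edge supported by a vertex of $S$ becomes monochromatic unless one of its $k-1$ unrevealed entries lies in $S$. Given $\mathcal F$, these exceptions are independent, and each has probability at most $2k\rho$. Every other bichromatic edge contributes a factor at most $1$. So, with $\theta=t+2k\rho=\tilde O_k(q)$,
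$$
\mathbb E_\sigma\bigl[e^{-\beta(U(\sigma^S)-U(\sigma))}\,\big|\,\mathcal F\bigr]\le\prod_{v\in S}t^{-M_v}\theta^{D_v}.
$$
Summing the right side over *all* $S\subseteq[n]$ gives
$$
\mathbb E_\sigma[W\mid\mathcal F]\le\prod_{v=1}^n\bigl(1+t^{-M_v}\theta^{D_v}\bigr). \tag{7}
$$
Take logarithms and apply Jensen's inequality conditionally on $\mathcal F$. This yields
$$
\limsup_n\tfrac1n\mathbb E_\sigma\ln W\le\mathbb E\ln(1+t^{-M}\theta^D).
$$
The passage to the Poisson limit is valid because $0\le\ln(1+t^{-M_v}\theta^{D_v})\le\ln2+\beta M_v$, and $M_v$ has bounded second moment.

We bound the last logarithm in three cases.

- If $D=0$, it is at most $\ln2+\beta M$.
- If $D\ge1$ and $M=0$, it is at most $\theta^D$.
- If $D\ge1$ and $M\ge1$, it is at most $\beta(M-1)+\ln(1+\theta^D/t)\le\beta\binom M2+\theta^D/t$.

In all cases,
$$
\ln(1+t^{-M}\theta^D)\le\mathbf 1_{D=0}(\ln2+\beta M)+\beta\binom M2+\mathbf 1_{D\ge1}(1+M/t)\,\theta^D .
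$$
The right side has expectation
$$
e^{-\lambda}(\ln2+\lambda\beta t)+\tfrac12\lambda^2\beta t^2+(1+\lambda)e^{-\lambda}(e^{\lambda\theta}-1).
$$
By (5) this is $2^{-k}\ln2+\tilde O_k(q^2)$, since $t$, $\beta t$ and $\theta$ are all $\tilde O_k(q)$. ∎

**Lemma 6.** *In the window, $\ \liminf_n\frac1n\mathbb E_\sigma\ln Z\ge2^{-k}\ln2-\beta u-\tilde O_k(q^2)$.*

*Proof.* Let $F=\{v:D_v=0\}$. Each edge that is bichromatic under $\sigma$ has two *sides*, namely its sets of vertices of each color. Flipping $S$ can make this edge monochromatic only if $S$ contains one of its sides.

Call a side *bad* if it is contained in $F$. Delete one vertex of each bad side from $F$, and call the remaining set $F'$. Then $U(\sigma^S)\le U(\sigma)$ for every $S\subseteq F'$, so
$$
\ln Z\ge|F'|\ln2-\beta U(\sigma).
$$

It remains to count bad sides. We may ignore edges with a repeated entry, since their expected number is $O(1)$. A side of size $1$ is never bad, because its vertex supports the edge. For $2\le j\le k-1$, the expected number of sides of size $j$ is at most $m\binom kj q/\xi$. Such a side is bad only if its $j$ vertices support none of the other $m-1$ edges. Given the edge, this has probability $(1-jkq/(\xi n))^{m-1}\to e^{-j\lambda}$. By (5),
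$$
\liminf_n\frac{\mathbb E_\sigma|F'|}n\ge e^{-\lambda}-\frac{rq}\xi\sum_{j\ge2}(ke^{-\lambda})^j\ge2^{-k}-\tilde O_k(q^2).
$$
Since $\mathbb E_\sigma U(\sigma)=un+O(1)$, the lemma follows. ∎

## 4. The other colorings

For the remaining colorings a plain first moment is enough. Let $Y_x$ be the part of $Y$ that comes from colorings at Hamming distance $xn$ from $\sigma$.

**Lemma 7.** *We have $\mathbb E_\sigma Y_x\le A$ for $\rho\le x\le1-\rho$. Outside the window, this holds for all $x\in[0,1]$.*

*Proof.* Put $g(x)=x^k+(1-x)^k$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$. Let $\tau$ be balanced and at distance $xn$ from $\sigma$. A uniform edge is monochromatic under both $\sigma$ and $\tau$ with probability $qg(x)$. Hence
$$
\mathbb E[w_\sigma(e_1)w_\tau(e_1)]=1-2qb+qb^2g(x)=\xi^2+qb^2(g(x)-q).
$$
There are at most $e^{nh(x)}$ such $\tau$, so
$$
\mathbb E_\sigma Y_x\le e^{nh(x)}\,\xi^m\Bigl(1+\frac{qb^2}{\xi^2}(g(x)-q)\Bigr)^m\le\xi^me^{n\psi(x)},
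$$
where
$$
\psi(x)=h(x)+a\,(g(x)-q),\qquad a=\frac{rqb^2}{\xi^2}\le rqb+O_k(q)\le\ln2+O_k(q).
$$
We must show that $\psi(x)\le\ln2$. By symmetry, assume $x\le1/2$. We use the bound $h(x)\le x\ln(e/x)$.

*Case $1/4\le x\le1/2$.* On $[1/4,3/4]$ we have $h''\le-4$ and $ag''\le2k^2(3/4)^{k-2}<4$. So $\psi$ is concave there and symmetric about $1/2$. Thus $\psi(x)\le\psi(1/2)=\ln2$.

*Case $\rho\le x\le1/4$.* We have
$$
\ln(e/x)+kh(x)\le k\ln2-1 .
$$
Indeed, for $x\le k^{-2}$ the left side is at most $k\ln2-\ln k+2$. For $x\ge k^{-2}$ it is at most $1+2\ln k+kh(1/4)$, and $h(1/4)<\ln2$. Also $g(x)-q\le(1-x)^k\le1/(1+kx)$. Therefore
$$
(1+kx)\psi(x)\le x(k\ln2-1)+a\le(1+kx)\ln2-x+O_k(q).
$$
This is at most $(1+kx)\ln 2$, because $x\ge kq$.

*Case $x\le\rho$, outside the window.* Here $h(\rho)\le k^2q$ and $a\le\ln2-k^3q+O_k(q)$. So $\psi(x)\le h(\rho)+a\le\ln2$. ∎

## 5. Completing the proof

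**Proof of Proposition 2.** Choose $K$ so that $2^{-k}\delta=k^K4^{-k}$ exceeds the sum of the error bounds in (4), Lemma 5 and Lemma 6.

(a) Outside the window, Lemma 7 gives $\mathbb E_\sigma Y\le(n+1)A$. Markov's inequality and Lemma 4(a) finish the proof in this case.

Inside the window, the symmetry $U(-\tau)=U(\tau)$ gives
$$
Y\le\sum_{\rho\le x\le1-\rho}Y_x+2e^{-\beta U(\sigma)}W. \tag{8}
$$
We work under $\mathbb P_\sigma$. By Lemma 7 and Markov's inequality, the sum in (8) is at most $n^2A$ w.h.p.

Since $\Sigma(\beta)\ge\delta$, Lemma 5 and (4) give an $\varepsilon>0$ such that $\mathbb E_\sigma\ln W\le n(s-3\varepsilon)$ for large $n$. The term $S=\varnothing$ in (6) shows that $\ln W\ge0$. So Markov's inequality gives
$$
\mathbb P_\sigma\bigl(\ln W\le n(s-2\varepsilon)\bigr)\ge\varepsilon/s>0 .
$$
Also $\beta U(\sigma)\ge n(\beta u-\varepsilon)$ w.h.p. When all three events hold, (8) gives $Y\le n^2A+2e^{n(\phi-\varepsilon)}\le n^3A$. Lemma 4(a) applies.

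(b) If $\Sigma(\beta)<0$, then $c>0$ and $2^kt\ln2<2c\le2(C+\ln 2)$. So $t=O_k(q)$, and (1) gives $rqb\ge\ln2-O_k(q)$. Thus $(r,\beta)$ lies in the window. By Lemma 6, (4) and $\Sigma(\beta)\le-\delta$,
$$
\liminf_n\tfrac1n\mathbb E_\sigma\ln Z\ge\phi-2^{-k}\Sigma(\beta)-\tilde O_k(q^2)>\phi .
$$
Lemma 4(b) applies. ∎

**Proof of Theorem 1.** (i) If $c\le-\delta$, then $\Sigma(\beta)\ge-2c\ge\delta$ for all $\beta>0$. By Proposition 2, $\Phi$ equals the analytic function $\phi$.

(ii) The function $\Sigma$ is strictly decreasing on $[0,\infty)$ and tends to $-2c<0$. For large $k$,
$$
\Sigma(k\ln2)=(k\ln2+1)\ln2-2c>0 .
$$
So $\Sigma$ has a unique positive zero $\beta_c$, and $\beta_c>k\ln2$.

For $\beta\ge1$, the logarithmic derivative of $\Sigma+2c$ is $-\beta/(\beta+1)\le-1/2$. With $y=2\delta/c\le1$, it follows that
$$
\Sigma(\beta_c-y)\ge2c(e^{y/2}-1)\ge\delta,\qquad
\Sigma(\beta_c+y)\le-2c(1-e^{-y/2})\le-\delta .
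$$
By Proposition 2, $\Phi=\phi$ at $\beta_c-y$ and $\Phi<\phi$ at $\beta_c+y$.

Let $\beta_*=\sup\{\beta:\Phi(\beta)=\phi(\beta)\}$. By Lemma 3, we have $|\beta_*-\beta_c|\le y$, with $\Phi=\phi$ on $(0,\beta_*)$ and $\Phi<\phi$ on $(\beta_*,\infty)$. In particular, every $\beta\in(0,\beta_*)$ is smooth.

If $\Phi$ were analytic near $\beta_*$, the identity theorem would give $\Phi=\phi$ just to the right of $\beta_*$, a contradiction. So a phase transition occurs at $\beta_*$. ∎
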